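\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remk*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title[An ordered selector theorem]{An ordered selector theorem with the optimal failure exponent, with applications to thresholds and Sudakov minoration}
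\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be a family of linearly ordered sets which is not $p$-small. We prove that, with probability at least $1-\delta$, a random set of density
\[
\bigl((2+\eta)\ln(1/\delta)+O_\eta(\log(2/\eps))\bigr)p
\]
misses at most an $\eps$-fraction of \emph{every} initial segment of some member of $\cH$. The constant $2$ is best possible. We obtain the optimal constant for every value of the minimum cost of a cover. This strengthens Pham's sharp selector theorem and Bell's form of the Park--Pham theorem.

We also show that one member of $\cH$ can be captured to accuracy $2^{-s}$ at density $O(ps\log^2(2s))$ for all $s$ simultaneously. The known multiscale selector theorems use densities exponential in $s$. As a further application, we find the optimal failure exponent in Sudakov minoration for selector processes.
\end{abstract}
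\maketitle

\section{Introduction}

Talagrand's selector process conjecture and the Kahn--Kalai conjecture both assert that a random set comes close to containing a member of a given family, unless a union bound prevents it. Park and Pham proved the two conjectures \cite{PPT,PPK}, and Pham \cite{Pham} then found a theorem containing both. The purpose of this paper is to strengthen that theorem.

Let $X$ be a finite set and let $0<p\le1$. We write $X_p$ for the random set containing each element of $X$ independently with probability $p$. Throughout, $\cH$ is a family of nonempty subsets of $X$, and $\langle\cH\rangle$ is the family of sets containing a member of $\cH$. A family $\cG$ is a \emph{cover} of $\cH$ if $\cH\subseteq\langle\cG\rangle$, and its \emph{cost} is $\sum_{G\in\cG}p^{|G|}$. Let $\tau_p(\cH)$ be the least cost of a cover of $\cH$ by nonempty sets. The family $\cH$ is \emph{$p$-small} if $\tau_p(\cH)\le1/2$. For a weight vector $\lambda$, put $\lambda(A)=\sum_{x\in A}\lambda(x)$.

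\begin{theo}[Pham \cite{Pham}]\label{thm:pham}
There is a constant $C$ with the following property. Suppose that $\cH$ is not $p$-small, and that each $H\in\cH$ supports a weight vector $\lambda_H:X\to[0,1]$ with $\lambda_H(H)\ge1$. Then, for every positive integer $s$,
\[
\P\Bigl(\max_{H\in\cH}\lambda_H(X_{Csp})\ge1-2^{-s}\Bigr)\ge1-2^{-s-1}.
\]
\end{theo}

Pham used Theorem \ref{thm:pham} to round fractional covers, and that application has since been superseded. OpenAI \cite{OAI} proved Talagrand's conjecture that the fractional and integral expectation thresholds agree up to a constant factor, and Fischer and Person \cite{FP} reduced the factor to $34$. Their proofs rest on multiscale selector theorems, in which a chain of random sets captures one member of $\cH$ with increasing accuracy. Fischer and Person also replaced the weights by a condition on the initial segments of an ordering. In both papers, accuracy $2^{-s}$ is reached at a density exponential in $s$, so their selector theorems do not contain Theorem \ref{thm:pham}. The same is true of the thinning theorem for spread measures which Fang and Wang \cite{FW} obtained by the method of Li \cite{Li}.

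\subsection{The ordered selector theorem}

It is convenient to couple all densities. Give each $x\in X$ an independent Poisson process of rate $p$ on $(0,\infty)$. For an interval $I$, let $X(I)$ be the set of elements whose process has a point in $I$, and put $X(u)=X((0,u])$. Then $X(u)$ has the law of $X_{1-e^{-pu}}$, so it can be coupled to lie inside $X_{pu}$.

We call $\cH$ an \emph{ordered family} if each member comes with a linear order. The orders of different members need not be related. Let $H[n]$ be the set of the first $n$ elements of $H$, with $H[n]=H$ for $n>|H|$. We say that $A\subseteq X$ \emph{$\eps$-captures} $H$ if
\[
|H[n]\setminus A|\le\eps n\qquad\text{for all }1\le n\le|H|.
\]
In that case $A$ contains all but an $\eps$-fraction of the weight of $H$ for every nonnegative weight vector which is nonincreasing along the order; see (\ref{eq:abel}). Our main result is the following.

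\begin{theo}\label{thm:main}
For every $0<\eta<1$ there is $C=C(\eta)$ with the following property. Let $\cH$ be an ordered family, let $0<\tau\le\tau_p(\cH)$, and put $\tau_+=\max\{1,\tau\}$. Then, for every $K\ge0$ and every positive integer $s$, with probability at least
\[
1-e^{-(1-\eta)\tau K},
\]
the set $X(K+C\tau_+s)$ $2^{-s}$-captures some member of $\cH$.
\end{theo}

The factor $1-\eta$ cannot be replaced by any number larger than $1$. Moreover, for $\tau\le1$, the theorem gives the worst-case time needed for accuracy $2^{-s}$ and failure probability $\delta$ up to an absolute constant factor, and up to a factor $1+o(1)$ when $s=o(\tau^{-1}\ln(1/\delta))$. Both assertions are verified at the start of Section \ref{sec:proof}. In the setting of Theorem \ref{thm:pham} we obtain the following.

\begin{corl}\label{cor:weighted}
For every $\eta>0$ there is $C=C(\eta)$ such that, under the hypotheses of Theorem \ref{thm:pham}, for all $0<\eps,\delta<1$ and
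\[
q=\bigl((2+\eta)\ln(1/\delta)+C\log(2/\eps)\bigr)p,
\]
we have $\P(\max_{H\in\cH}\lambda_H(X_q)\ge1-\eps)\ge1-\delta$. The constant $2$ is best possible.
\end{corl}

Theorem \ref{thm:pham} is the case $\eps=2^{-s}$, $\delta=2^{-s-1}$. The proof of Theorem \ref{thm:main} also treats all accuracies at once, with a nearly linear dependence on $s$.

\begin{theo}\label{thm:scales}
For every $0<\eta<1$ there is $C=C(\eta)$ with the following property. Let $\cH$, $\tau$, $\tau_+$ and $K$ be as in Theorem \ref{thm:main}. With probability at least $1-e^{-(1-\eta)\tau K}$, there is a single $H\in\cH$ such that, for every positive integer $s$, the set
\[
X\bigl(K+C\tau_+s\log^2(2s)\bigr)
\]
$2^{-s}$-captures $H$.
\end{theo}

If only $m$ prescribed values of $s$ are required, then $\log^2(2s)$ can be replaced by $m$.

\subsection{Thresholds}

Suppose that the members of $\cH$ have size at most $\ell$ and that $\cH$ is not $p$-small. Bell \cite{Bell}, sharpening \cite{PPK}, showed that a random set of density $O(p\log(\ell/\delta))$ contains a member of $\cH$ with probability at least $1-\delta$. Theorem \ref{thm:main} identifies the optimal constant in the dependence on $\delta$.

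\begin{corl}\label{cor:kk}
For every $0<\eta<1$ there is $C=C(\eta)$ with the following property. Suppose that the members of $\cH$ have size at most $\ell$, and let $0<\tau\le\tau_p(\cH)$. If $0<q<1$ and
\[
\ln\frac1{1-q}\ge Cp\min\bigl\{\ell,\ \max\{1,\tau\}\log(2\ell)\bigr\},
\]
then
\[
\P(X_q\notin\langle\cH\rangle)\le(1-q)^{(1-\eta)\tau/p}.
\]
\end{corl}

For a family of $\tau/p$ singletons, the probability on the left is exactly $(1-q)^{\tau/p}$. Thus, when $\tau$ is bounded, singletons are asymptotically the worst case as soon as the density exceeds the Park--Pham bound by a large constant factor.

Upper bounds on $\P(X_q\notin\langle\cH\rangle)$ in terms of $\tau_p(\cH)$ were studied by Campos and Samotij \cite{CS}. The Campos--Samotij--Cheng conjecture asks for a bound $e^{-\tau_p(\cH)}$ at density $O(p\log(2\ell))$, however large $\tau_p(\cH)$ may be; see \cite{CC,CSC} for recent work. For large $\tau$, Corollary \ref{cor:kk} needs a much higher density than this. Its point is the constant in the exponent.

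\subsection{Sudakov minoration}

Pham \cite{Pham} deduced from Theorem \ref{thm:pham} a Sudakov minoration principle for selector processes. His reduction, combined with Theorem \ref{thm:main}, gives that principle with the optimal failure exponent.

\begin{corl}\label{cor:sudakov}
For every $0<\eta<1$ there is $C=C(\eta)$ with the following property. Let $0<p<1$, let $r>0$, and let $n$ be a positive integer. Let $\Lambda$ be a finite collection of at least $p^{-n}$ nonnegative weight vectors on $X$. Suppose that there are sets $S_\lambda\subseteq X$ of size at most $n$ with $\lambda(S_\lambda\setminus S_{\lambda'})\ge r$ for all distinct $\lambda,\lambda'\in\Lambda$. Then, for every $K\ge0$ and every positive integer $s$,
\[
\P\Bigl(\max_{\lambda\in\Lambda}\lambda\bigl(X(K+Cs)\bigr)\ge(1-2^{-s})r\Bigr)\ge1-e^{-(1-\eta)K}.
\]
\end{corl}

To see that the exponent is optimal, take $n=r=1$ and let $\Lambda$ consist of $1/p$ coordinate vectors.

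\subsection{What remains open}

Our results fall short of the ideal statement in three respects. First, we do not determine the coefficient of $s$ in Theorem \ref{thm:main}. For $\tau=1$ and large $s$, the example in Section \ref{sec:proof} suggests the value $\ln2+o(1)$. For the Kahn--Kalai problem itself, our coefficient is worse than those in \cite{PV,TV}. Second, we do not know whether the factor $\log^2(2s)$ in Theorem \ref{thm:scales} can be removed. Third, we cannot remove the factor $\tau_+$ when $\tau$ is large. Doing so would prove the Campos--Samotij--Cheng conjecture.

\subsection{Organization}

Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:main} and \ref{thm:scales}, and Section \ref{sec:appl} contains those of the three corollaries. The proofs do not rely on any of the results quoted above. We write $\log$ for the logarithm in base $2$, and $X_q=X$ when $q\ge1$.

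\section{The ordered selector theorem}\label{sec:proof}

We begin with the sharpness of Theorem \ref{thm:main}. If $\cH$ consists of $\tau/p$ singletons, then $\tau_p(\cH)=\tau$, and $X(u)$ misses all of them with probability $e^{-\tau u}$. Letting $K\to\infty$ shows that the exponent is optimal.

For $\tau\le1$, one example shows that both terms in the time are needed. Take disjoint blocks $B_1,\dots,B_\ell$ with $|B_1|=\tau/p$ and $|B_i|=1/p$ for $i\ge2$, assuming these numbers are integers. Let $\cH$ consist of the transversals of the blocks, ordered by block index. A uniformly random transversal contains a given set $G$ with probability at most $p^{|G|}/\tau$, so $\tau_p(\cH)\ge\tau$. With probability $e^{-\tau u}$ the set $X(u)$ misses $B_1$, and then it $2^{-s}$-captures no member. It also misses each other block independently with probability $e^{-u}$. Letting $\ell\to\infty$, we see that accuracy $2^{-s}$ with failure probability $\delta<1$ requires
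\[
u\ge\max\{\tau^{-1}\ln(1/\delta),\ s\ln2\}.
\]

\subsection{Proof strategy and difficulty}

We use the minimum fragment method of Park and Pham \cite{PPT,PPK}. Given a random sample and $H_0\in\cH$, add a set $T\subseteq H_0$ to the sample, as economically as possible, so that the result captures some $H\in\cH$. The sets $T$ form a cover. This cover is cheap if the enlarged sample determines a list of $O(|T|)$ elements which contains $T$.

Pham \cite{Pham} distributes $T$ among several independent samples, forming a \emph{tower}, and charges the size of $T$ against the number of elements that $H$ may miss. The arguments of \cite{OAI,FP}, which also build on \cite{BMM}, follow this pattern, and the use of initial segments is taken from \cite{FP}. The difficulty is that $T$ may be spread over many samples, each contributing a list of size about $|T|$. In \cite{OAI,FP} this is paid for by densities that grow geometrically. Pham limits the number of samples involved by singling out two weight classes through a potential function, which ties the argument to one weight vector for each set and to one accuracy.

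We instead use the samples \emph{cyclically}. Consider a single accuracy of order $2^{-L}$, and suppose that $|T|$ is about $2^k$. The first $2^k$ elements of $H$ use a special sample, and the elements beyond position $2^{k+L}$ may be missed. All other elements of $T$ go into sample number $k\bmod L$. This sample was last used when $T$ was $2^L$ times larger, so its earlier contents lie beyond position $2^{k+L}$ and need not be listed. Hence only two lists occur. Each further accuracy adds one cycle of samples and one list.

As in \cite{Pham}, the towers are used only to dispose of large fragments, and a fresh sample then has to contain a small one. For this last step we bound the rate at which a first fragment appears (Lemma \ref{lem:small}). That is where the optimal exponent comes from.

\subsection{Simple reductions}

Both theorems follow from one statement. Fix positive integers $m,L_1,\dots,L_m$ and positive reals $\pi_0,\dots,\pi_m$ with $\sum_{i=0}^m\pi_i\le1$. For $0\le i\le m$, put
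\[
b_i=\sum_{h=1}^iL_h,\qquad \theta_i=\frac1{\pi_0}+\sum_{h=1}^i\frac{L_h}{\pi_h}.
\]

\begin{theo}\label{thm:general}
For every $0<\eta<1$ there is a constant $C_0$, depending only on $\eta$, with the following property. Let $\cH$, $\tau$, $\tau_+$ and $K$ be as in Theorem \ref{thm:main}. With probability at least $1-e^{-(1-\eta)\tau K}$, there is $H\in\cH$ such that $X(K+C_0\tau_+\theta_i)$ $2^{2-b_i}$-captures $H$ for every $1\le i\le m$.
\end{theo}

\begin{proof}[Deduction of Theorems \ref{thm:main} and \ref{thm:scales}]
Given positive integers $s_1<\dots<s_m$, choose the $L_i$ so that $b_i=s_i+2$ for $1\le i\le m$, and take all $\pi_i=1/(m+1)$. Then $\theta_i=(m+1)(s_i+3)\le8ms_i$. This proves the remark after Theorem \ref{thm:scales}, and the case $m=1$ is Theorem \ref{thm:main}.

For Theorem \ref{thm:scales}, take $L_i=2^{i+1}$ and $\pi_i=1/((i+1)(i+2))$, and choose $m$ with $2^{-2^m}|X|<1$. For $i\ge1$ we have
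\[
b_i=2^{i+2}-4\ge2^i+2,\qquad \theta_i\le2^{i+2}(i+1)(i+2).
\]
If $s\le2^m$, use the index $i=\max\{1,\lceil\log s\rceil\}$. It satisfies $2^{2-b_i}\le2^{-s}$ and $\theta_i=O(s\log^2(2s))$. The index $m$ gives $H\subseteq X(K+C_0\tau_+\theta_m)$, which settles all $s>2^m$.
\end{proof}

\subsection{Cyclic towers of minimum fragments}

We use one \emph{color} of level $0$, denoted by $0$. For each $1\le i\le m$ we use $L_i$ colors of level $i$, denoted by $(i,a)$ with $a\in\mathbb Z/L_i\mathbb Z$. For an integer $j\ge0$, put
\[
c_0(j)=0,\qquad c_i(j)=(i,\,j\bmod L_i)\quad(1\le i\le m).
\]
A \emph{configuration} $\bZ=(Z_c)$ assigns a subset of $X$ to each color. Let $\overline Z_i$ be the union of the sets $Z_c$ over the colors of level at most $i$. We call $\bZ$ \emph{successful} if there is $H\in\cH$ such that $\overline Z_i$ $2^{2-b_i}$-captures $H$ for every $1\le i\le m$.

For integers $j\ge0$ and $n\ge1$, let $\lev(j,n)$ be the least $i\in\{0,\dots,m\}$ with $n\le2^{j+b_i}$. If there is no such $i$, let $\lev(j,n)=m+1$. Thus, for $0\le i\le m$,
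\begin{equation}\label{eq:level}
\lev(j,n)>i\quad\Longleftrightarrow\quad n>2^{j+b_i}.
\end{equation}

Let $H\in\cH$, and write $\pos(x)$ for the position of $x$ in the order of $H$. A \emph{labeling} of $H$ is a map $\sigma:H\to\{0,1,2,\dots\}$. Under $\sigma$, the \emph{level} of $x\in H$ is $\lev(\sigma(x),\pos(x))$. An element $x$ of level $i\le m$ has \emph{color} $c_i(\sigma(x))$, and an element of level $m+1$ has no color. Let $H_{j,i}$ be the set of elements of $H$ with label $j$ and level $i$.

\begin{defn}
Let $\bZ$ be a configuration, let $k\ge0$ be an integer, and let $\bt=(t_0,\dots,t_m)$ be a vector of nonnegative integers. The triple $(\bZ,k,\bt)$ is \emph{feasible} if there are $H\in\cH$ and a labeling $\sigma$ of $H$, with all labels at least $k$, such that:
\begin{itemize}
\item[(F1)] for each color $c$, every element of $H$ of color $c$ belongs to $Z_c$;
\item[(F2)] $|H_{j,i}|\le2^j$ for all $j>k$ and $1\le i\le m+1$;
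\item[(F3)] $|H_{k,i}|+t_0+\dots+t_{i-1}\le2^k$ for all $1\le i\le m+1$.
\end{itemize}
Such a pair $(H,\sigma)$ is a \emph{witness}.
\end{defn}

\begin{defn}
Let $\bW$ be a configuration and let $H_0\in\cH$. Consider an integer $k\ge0$ and pairwise disjoint sets $T_0,\dots,T_m\subseteq H_0$. Let $t_i=|T_i|$, and let $\bZ$ be obtained from $\bW$ by adding $T_i$ to $W_{c_i(k)}$ for each $0\le i\le m$. We call $(k;T_0,\dots,T_m)$ a \emph{tower} for $(\bW,H_0)$ if $(\bZ,k,\bt)$ is feasible. Its \emph{fragment} is $T=T_0\cup\dots\cup T_m$, and its \emph{potential} is $\sum_{i=0}^m(m+1-i)t_i$.

A tower for $(\bW,H_0)$ is \emph{minimum} if it has the least possible $k$ and, subject to this, the least possible potential.
\end{defn}

Towers always exist. Indeed, choose $k$ with $2^k\ge|H_0|$, and let $T_0=H_0$ and $T_i=\emptyset$ for $i\ge1$. Then $H_0$ with the constant labeling $k$ is a witness, since all its elements have level $0$.

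Let $\cT(\bW)$ be the family of fragments of minimum towers for $(\bW,H_0)$, as $H_0$ ranges over $\cH$. By construction, $\cT(\bW)$ is a cover of $\cH$.

\subsection{Key properties of minimum towers}

\begin{lemma}\label{lem:success}
If $(\bZ,k,\bt)$ is feasible, then $\bZ$ is successful. In particular, if $\emptyset\in\cT(\bW)$, then $\bW$ is successful.
\end{lemma}
\begin{proof}
Let $(H,\sigma)$ be a witness, and fix $1\le i\le m$ and $n\ge1$. By (F1), every element of $H[n]\setminus\overline Z_i$ has some level $h>i$. By (\ref{eq:level}), its label $j$ satisfies $2^j<n2^{-b_{h-1}}$. Conditions (F2) and (F3) give $|H_{j,h}|\le2^j$ for all $j$. Since $b_0<b_1<\dots<b_m$ are integers,
\[
|H[n]\setminus\overline Z_i|\le\sum_{h=i+1}^{m+1}\ \sum_{j\ge0:\ 2^j<n2^{-b_{h-1}}}2^j\le\sum_{h=i+1}^{m+1}2n2^{-b_{h-1}}\le2^{2-b_i}n.\qedhere
\]
\end{proof}

The next lemma confines a minimum tower to short lists. It is essential that it holds for every witness.

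\begin{lemma}\label{lem:lists}
Let $(k;T_0,\dots,T_m)$ be a minimum tower for $(\bW,H_0)$, with fragment $T\ne\emptyset$. Let $(H,\sigma)$ be any witness for the associated triple $(\bZ,k,\bt)$. Then:
\begin{itemize}
\item[(a)] for $0\le i\le m$, every $x\in T_i$ lies in $H\setminus W_{c_i(k)}$ and has color $c_i(k)$;
\item[(b)] $T_0\subseteq H[2^k]$, and $T_i\subseteq H_{k,i}$ for $1\le i\le m$;
\item[(c)] $2^{k-1}<|T|\le2^k$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that the assertion fails for $x\in T_i$, and delete $x$ from $T_i$. The only possible change to $\bZ$ is that $x$ leaves $Z_{c_i(k)}$. If $x\in W_{c_i(k)}$, this does not happen. Otherwise $x$ is not an element of $H$ of color $c_i(k)$. In either case (F1) still holds for $(H,\sigma)$, and so do (F2) and (F3). We have found a tower with the same $k$ and smaller potential, a contradiction.

(b) Suppose that the assertion fails for $x\in T_i$, and put $i'=\lev(k,\pos(x))$. We claim that $i'>i$. If $i=0$, then $\pos(x)>2^k$, and the claim follows from (\ref{eq:level}). If $i\ge1$, then by (a) the element $x$ has level $i$, and $\sigma(x)\equiv k\pmod{L_i}$. Since $x\notin H_{k,i}$ and all labels are at least $k$, we have $\sigma(x)\ge k+L_i$. Therefore
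\[
\pos(x)>2^{\sigma(x)+b_{i-1}}\ge2^{k+b_i},
\]
and again the claim follows from (\ref{eq:level}).

Change the label of $x$ to $k$, so that its level becomes $i'$. Remove $x$ from $T_i$, and add it to $T_{i'}$ if $i'\le m$. Condition (F1) holds for $x$ by construction, and is unaffected for the other elements. The only set $H_{j,h}$ which grows is $H_{k,i'}$, which gains one element. The sum $t_0+\dots+t_{i'-1}$ drops by one, and no partial sum $t_0+\dots+t_{h-1}$ increases. Thus (F2) and (F3) hold as well. The new tower has the same $k$ and smaller potential, a contradiction.

(c) The upper bound is contained in (F3) for $i=m+1$. The lower bound is clear if $k=0$. Suppose that $k\ge1$ and $|T|\le2^{k-1}$. By (a), $T\subseteq H$. Give every element of $T$ the label $k-1$, keep the other labels, and put
\[
T_i'=\{x\in T:\lev(k-1,\pos(x))=i\}\qquad(0\le i\le m).
\]
We check that $(k-1;T_0',\dots,T_m')$ is a tower, with $H$ and the new labeling as a witness. An element of $H\setminus T$ of color $c$ lies in $Z_c\setminus T\subseteq W_c$. An element of $T_i'$ has color $c_i(k-1)$ and is added to the set of that color. This gives (F1). The sets $H_{j,i}$ with $j\ge k$ have not grown, which gives (F2). Finally, the elements of label $k-1$ are exactly those of $T$. Hence $H_{k-1,i},T_0',\dots,T_{i-1}'$ are disjoint subsets of $T$, and (F3) follows from $|T|\le2^{k-1}$. This contradicts the minimality of $k$.
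\end{proof}

A \emph{random configuration} $\bW$ consists of independent sets $W_c$, where $W_c$ has the law of $X(22/\pi_i)$ when $c$ has level $i$. Let $\rho$ be the probability that $\bW$ is successful.

\begin{lemma}\label{lem:count}
For a random configuration $\bW$ and every integer $t\ge1$,
\[
\E\sum_{T\in\cT(\bW),\ |T|=t}p^{t}\le4^{-t}\rho.
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the law of $\bW$. By Lemma \ref{lem:lists}(c), all minimum towers with a fragment of size $t$ have $k=\lceil\log t\rceil$, and $2^k<2t$. It suffices to bound the sum of $\mu(\bW)p^t$ over all pairs $(\bW,(T_0,\dots,T_m))$ such that $\sum_i|T_i|=t$ and $(k;T_0,\dots,T_m)$ is a minimum tower for $(\bW,H_0)$ for some $H_0$. We group these pairs according to $(\bZ,\bt)$.

Fix a pair $(\bZ,\bt)$ which occurs. By Lemma \ref{lem:success}, $\bZ$ is successful. Choose one witness for $(\bZ,k,\bt)$. Lemma \ref{lem:lists}(b) and (F3) confine each $T_i$ to a fixed set of size at most $2^k$. Hence there are at most $\prod_{i=0}^m\binom{2^k}{t_i}$ choices of $(T_0,\dots,T_m)$. By Lemma \ref{lem:lists}(a), each choice determines $\bW$, and
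\[
\frac{\mu(\bW)}{\mu(\bZ)}=\prod_{i=0}^m\bigl(e^{22p/\pi_i}-1\bigr)^{-t_i}\le(22p)^{-t}\prod_{i=0}^m\pi_i^{t_i}.
\]
We now sum over successful $\bZ$ and over $\bt$. By the multinomial theorem, the total is at most
\[
\frac{\rho}{22^t}\sum_{t_0+\dots+t_m=t}\ \prod_{i=0}^m\frac{(2^k\pi_i)^{t_i}}{t_i!}
\le\frac{\rho}{22^t}\cdot\frac{(2t)^t}{t!}\le\Bigl(\frac{2e}{22}\Bigr)^t\rho\le4^{-t}\rho.\qedhere
\]
\end{proof}

\begin{remk*}
Lemmas \ref{lem:success} and \ref{lem:count} already give $(1-\rho)\tau_p(\cH)\le\rho/3$. Take $m=1$, $L_1=s+2$ and $\pi_0=\pi_1=1/2$. It follows that, if $\cH$ is not $p$-small, then $X_{44(s+3)p}$ $2^{-s}$-captures a member of $\cH$ with probability at least $3/5$.
\end{remk*}

\subsection{Families of small sets}

Campos and Samotij \cite{CS} proved estimates of the following kind, with a polynomial dependence on the size of the sets, by studying the random set conditioned to contain no member of the family. We make no claim of novelty for such an estimate. We need a form in which the constant in the exponent is close to $1$, and obtain it by counting minimal fragments.

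\begin{lemma}\label{lem:small}
Let $0<\gamma<1$ and $K>0$, and let $\cR$ be a family of nonempty sets of size at most $\gamma^2K$. Then
\[
\P\bigl(X(K)\notin\langle\cR\rangle\bigr)\le\exp\bigl(-(1-\gamma)^2K\tau_p(\cR)\bigr).
\]
\end{lemma}
\begin{proof}
Put $r=\gamma^2K$, $\cA=2^X\setminus\langle\cR\rangle$ and $f(u)=\P(X(u)\in\cA)$. We have $f>0$ because $\emptyset\in\cA$. For $B\in\cA$, let $\partial B=\{x\in X:B\cup\{x\}\notin\cA\}$. Fix $u>0$, and let $\mu$ be the law of $X(u)$. The process $X(\cdot)$ acquires each absent element at rate $p$, and never returns to $\cA$ after leaving it. Hence
\begin{equation}\label{eq:rate}
-f'(u)=p\sum_{B\in\cA}\mu(B)|\partial B|.
\end{equation}

For $A\in\cA$, consider the inclusion-minimal sets $T$ with $A\cup T\notin\cA$. They are nonempty, are disjoint from $A$, and form a cover of $\cR$. Summing over all such pairs $(A,T)$ gives
\begin{equation}\label{eq:pairs}
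\tau_p(\cR)f(u)\le\sum_{(A,T)}\mu(A)p^{|T|}.
\end{equation}
For each pair choose $x\in T$, and put $S=T\setminus\{x\}$ and $B=A\cup S$. By minimality, $B\in\cA$ and $x\in\partial B$. The triple $(B,x,S)$ determines $(A,T)$, and
\[
\mu(A)p^{|T|}=\mu(B)(e^{pu}-1)^{-|S|}p^{|S|+1}\le p\,\mu(B)u^{-|S|}.
\]
Given $(B,x)$, fix $R\in\cR$ with $R\subseteq B\cup\{x\}$. For any pair $(A,T)$ leading to $(B,x)$, we have $R\subseteq A\cup(T\cap R)$, so minimality forces $S\subseteq T\subseteq R$. The sum of $u^{-|S|}$ over the possible sets $S$ is therefore at most $(1+1/u)^{|R|}\le e^{r/u}$. By (\ref{eq:rate}) and (\ref{eq:pairs}),
\[
-\frac{f'(u)}{f(u)}\ge e^{-r/u}\tau_p(\cR).
\]
For $u\ge\gamma K$ we have $e^{-r/u}\ge1-\gamma$. Integrating over $[\gamma K,K]$ and using $f(\gamma K)\le1$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Put $\gamma=\eta/4$. Choose $K_0=K_0(\eta)>0$ such that
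\begin{equation}\label{eq:K0}
\frac{4K}{3\gamma}\,4^{-\gamma^2K}\le e^{-\gamma^2K}\le\gamma\qquad\text{for all }K\ge K_0.
\end{equation}
We may assume that $K\ge K_0$. Indeed, since $\tau_+\theta_i\ge1$, the statement for $K<K_0$ follows from that for $K_0$ after increasing $C_0$ by $K_0$.

Let
\[
N=\lceil\tau/\gamma^2\rceil+1\le3\tau_+/\gamma^2.
\]
We construct $N$ random configurations from consecutive disjoint time intervals following $(0,K]$. Each color of level $i$ in each configuration receives an interval $I$ of length $22/\pi_i$, and its set is $X(I)$. The intervals are arranged in increasing order of level. The $N$ configurations and $X(K)$ are mutually independent, and each configuration $\bW$ satisfies
\begin{equation}\label{eq:embed}
X(K)\cup\overline W_i\subseteq X(K+22N\theta_i)\subseteq X(K+C_0\tau_+\theta_i)
\end{equation}
for all $i$, provided that $C_0\ge66/\gamma^2$. By Lemma \ref{lem:success} and (\ref{eq:embed}), the required set $H$ exists if one of the configurations $\bW$ is successful, or if $X(K)$ contains a member of $\cT(\bW)$ for one of them. Let $F$ be the probability that the required set does not exist.

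If $\rho\ge\tau K$, then $F\le1-\rho\le e^{-\tau K}$, and we are done. So assume that $\rho<\tau K$. Call a configuration $\bW$ \emph{bad} if
\[
\sum_{T\in\cT(\bW),\ |T|>\gamma^2K}p^{|T|}>\gamma\tau.
\]
Lemma \ref{lem:count}, Markov's inequality and (\ref{eq:K0}) give
\[
\P(\bW\text{ is bad})\le\frac{\rho}{\gamma\tau}\sum_{t>\gamma^2K}4^{-t}\le\frac{4K}{3\gamma}\,4^{-\gamma^2K}\le e^{-\gamma^2K}.
\]
Hence the probability $\beta$ that all $N$ configurations are bad satisfies
\begin{equation}\label{eq:beta}
\beta\le e^{-N\gamma^2K}\le\gamma e^{-\tau K}.
\end{equation}

Condition on the configurations, and suppose that one of them, $\bW$, is not bad. If $\bW$ is successful, the required set exists. Otherwise $\emptyset\notin\cT(\bW)$ by Lemma \ref{lem:success}. Let
\[
\cR=\{T\in\cT(\bW):|T|\le\gamma^2K\}.
\]
A cover of $\cR$ by nonempty sets, together with $\cT(\bW)\setminus\cR$, is a cover of $\cH$ by nonempty sets. Since $\bW$ is not bad, it follows that $\tau_p(\cR)\ge(1-\gamma)\tau$. By Lemma \ref{lem:small}, the probability that $X(K)$ contains no member of $\cR$ is at most $e^{-y}$, where $y=(1-\gamma)^3\tau K$.

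By (\ref{eq:beta}) we have $\beta\le\gamma e^{-y}$. Therefore
\[
F\le\beta+(1-\beta)e^{-y}=e^{-y}+\beta(1-e^{-y})\le e^{-y}(1+\gamma y)\le e^{-(1-\gamma)y}.
\]
Since $(1-\gamma)^4\ge1-\eta$, this proves Theorem \ref{thm:general}, and with it Theorems \ref{thm:main} and \ref{thm:scales}.\qed

\section{Weights, thresholds and Sudakov minoration}\label{sec:appl}

We first record how initial segments control weights. Suppose that $A$ $\eps$-captures $H$, and that the successive elements of $H$ have $\lambda$-weights $a_1\ge\dots\ge a_{|H|}\ge0$. Put $a_{|H|+1}=0$. Summation by parts gives
\begin{equation}\label{eq:abel}
\lambda(H\setminus A)=\sum_{n=1}^{|H|}(a_n-a_{n+1})|H[n]\setminus A|\le\eps\sum_{n=1}^{|H|}(a_n-a_{n+1})n=\eps\lambda(H).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:weighted}]
Order each $H\in\cH$ by nonincreasing $\lambda_H$. Apply Theorem \ref{thm:main} with $\eta/(2+\eta)$ in place of $\eta$, and with
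\[
\tau=\tfrac12,\qquad K=(2+\eta)\ln(1/\delta),\qquad s=\lceil\log(1/\eps)\rceil\le\log(2/\eps).
\]
The failure probability is at most $\delta$. The set $X(K+Cs)$ can be coupled inside $X_q$, so (\ref{eq:abel}) gives the conclusion. For the optimality of the constant $2$, take $\lfloor1/(2p)\rfloor+1$ singletons of weight $1$, fix $\eps$, and let first $p\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kk}]
Put $u=p^{-1}\ln(1/(1-q))$. Then $X(u)$ has the law of $X_q$, and the desired bound is $e^{-(1-\eta)\tau u}$. If $u\ge4\ell/\eta^2$, it follows from Lemma \ref{lem:small} with $\cR=\cH$, $\gamma=\eta/2$ and $K=u$.

Otherwise, taking $C\ge4/\eta^2$, the hypothesis gives $u\ge C\tau_+\log(2\ell)$. Let $C'$ be the constant in Theorem \ref{thm:main} for $\eta/2$, and put $s=\lceil\log(2\ell)\rceil$. For $C$ large enough, $K=u-C'\tau_+s\ge(1-\eta/2)u$. A set which $2^{-s}$-captures a member of $\cH$ contains that member, since $2^{-s}\ell<1$. Theorem \ref{thm:main} therefore bounds the failure probability by $e^{-(1-\eta/2)^2\tau u}\le e^{-(1-\eta)\tau u}$.
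\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sudakov}]
The reduction is that of \cite[Section 4]{Pham}. For $U\subseteq X$, let $d(U)$ be the number of $\lambda\in\Lambda$ with $U\subseteq S_\lambda$. Let $U$ be a smallest set maximizing $d(U)p^{-|U|}$. Then $d(U)\ge1$, so $|U|\le n$. If $d(U)=1$, then $d(U)p^{-|U|}\le p^{-n}\le d(\emptyset)$, which forces $U=\emptyset$ and contradicts $d(\emptyset)>1$. Thus $d(U)\ge2$.

Let $\cH=\{S_\lambda\setminus U:\lambda\in\Lambda,\ U\subseteq S_\lambda\}$. For each $\lambda$ occurring here there is $\lambda'\ne\lambda$ with $U\subseteq S_{\lambda'}$, so
\[
\lambda(S_\lambda\setminus U)\ge\lambda(S_\lambda\setminus S_{\lambda'})\ge r.
\]
In particular, the members of $\cH$ are nonempty. Let $\cG$ be a cover of $\cH$. Sets meeting $U$ can be discarded from $\cG$, and then the choice of $U$ gives
\[
d(U)\le\sum_{G\in\cG}d(U\cup G)\le d(U)\sum_{G\in\cG}p^{|G|}.
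\]
Hence $\tau_p(\cH)\ge1$. For each member of $\cH$, choose a vector $\lambda$ that gives rise to it, and order the member by nonincreasing $\lambda$. Theorem \ref{thm:main} with $\tau=1$, together with (\ref{eq:abel}), completes the proof.
\end{proof}

\end{document}
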